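\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\NP}{{\sf NP}}
\newcommand{\HC}{{\sc Hamiltonian Cycle}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Solving Hamiltonicity Problems on $H$-Graphs and Generalized Convex Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hamiltonicity on $H$-Graphs and Generalized Convex Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is an $H$-graph, for some graph $H$, if it is the intersection graph of connected subgraphs of a subdivision of $H$. Many \NP-complete problems are tractable on $H$-graphs because these graphs have bounded mim-width. This does not apply to \HC, which is \NP-complete for graphs of bounded mim-width. We prove that, for every fixed $H$, \HC{} is polynomial-time solvable on $H$-graphs given with a representation, even if a bounded number of vertices with arbitrary neighbourhoods are added. In particular, the problem is polynomial-time solvable on chordal graphs of bounded leafage. It also follows that one can find a Hamiltonian path between two prescribed vertices of an interval graph in polynomial time, which answers a question of Damaschke from 1993. Finally, we obtain a complexity dichotomy for \HC{} on $(t,\Delta)$-tree convex graphs.
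\end{abstract}

\section{Introduction}\label{s-intro}

Many hard graph problems become easy on interval graphs, because an interval representation can be scanned from left to right. One may ask how much of this survives if the line is replaced by a host that has a bounded number of branching points. Width parameters answer this question for many problems at once. If a graph class has bounded mim-width~\cite{Va12} and a suitable decomposition can be found, then a large family of domination and partitioning problems can be solved by dynamic programming~\cite{BTV13}.

Bonomo-Braberman, Brettell, Munaro and Paulusma~\cite{BBMP24} used this approach to unify the known algorithms for generalized convex graphs. Their main step is to cut the host into a bounded number of paths. Along each path, the neighbourhoods that cross a cut are nested, so a bounded number of vertices describe the whole cut.

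\head{Our Focus.}
We study \HC, the problem of deciding if a graph has a cycle through all its vertices. Bergougnoux and Jaffke~\cite{BJ25} proved that it is \NP-complete for graphs of linear mim-width at most~$26$, so a bound on the width of the input is not enough. We show that cutting the host into paths nevertheless leads to a polynomial-time algorithm. We use the nested neighbourhoods to reroute a Hamiltonian cycle until {\it the cycle} has a decomposition in which every cut has a short description and is crossed only a few times.

\head{$H$-Graphs and Generalized Convex Graphs.}
An {\it $H$-representation} of a graph $G$ assigns to each vertex of $G$ a connected subgraph of one subdivision of $H$, such that two vertices are adjacent if and only if their subgraphs share a node. Graphs with such a representation are {\it $H$-graphs}; they were introduced by Bir\'o, Hujter and Tuza~\cite{BHT92}. The $K_2$-graphs are the interval graphs, and the $K_3$-graphs are the circular-arc graphs. A graph is chordal if and only if it is an $H$-graph for some tree~$H$, and its {\it leafage} is the least number of leaves of such a tree. For fixed $H$, the class of $H$-graphs has bounded mim-width~\cite{FGR20}.

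A {\it support} for a bipartite graph $G=(A,B,E)$ is a graph on $A$ in which the neighbourhood of every $b\in B$ is connected. We call $G$ {\it convex}, {\it circular convex}, {\it star convex} or {\it comb convex} if it has a support that is, respectively, a path, a cycle, a star or a path with a pendant vertex attached to each vertex. A {\it $(t,\Delta)$-tree} is a tree whose degrees are at most $\Delta$ and in which at most $t$ degrees exceed~$2$; we allow $t$ and $\Delta$ to be infinite. Graphs with such a support are {\it $(t,\Delta)$-tree convex}.

\head{Known Results.}
\HC{} is polynomial-time solvable for interval graphs~\cite{Ke85} and circular-arc graphs~\cite{SCH92}. It is \NP-complete for chordal graphs, even for undirected path graphs~\cite{BB86} and strongly chordal split graphs~\cite{Mu96}. Chaplick et al.~\cite{CFGKZ21} gave polynomial kernels and compressions for Hamiltonicity problems on {\it proper} $H$-graphs, in whose representations no subgraph contains another. Golovach et al.~\cite{GKSSZ20} proved fixed-parameter tractability in the number of vertex deletions needed to obtain a proper interval graph. To our knowledge, the complexity for $H$-graphs without the properness condition was open already for $H=K_{1,3}$.

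Damaschke~\cite{Da93} asked for the complexity, on interval graphs, of finding a Hamiltonian path with one prescribed end-vertex (1HP) or with two prescribed end-vertices (2HP). Asdre and Nikolopoulos~\cite{AN10a} solved 1HP in polynomial time, and Li and Wu~\cite{LW17} did so in linear time. The 2HP problem is polynomial-time solvable for proper interval graphs~\cite{AN10b}, and Broersma et al.~\cite{BFGKPP15} showed how to test if {\it every} pair of vertices of an interval graph is joined by a Hamiltonian path. We know of no earlier polynomial-time algorithm for 2HP on interval graphs.

For bipartite graphs, \HC{} is polynomial-time solvable on convex graphs~\cite{Mu96} and circular convex graphs~\cite{LB95}. Chen et al.~\cite{CLL16} proved that it is \NP-complete for star convex graphs and comb convex graphs. This leaves the $(t,\Delta)$-tree convex graphs with $t$ and $\Delta$ finite.

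\head{Our Results.}
We prove three theorems. The first is used as a subroutine for the second, which is our main result. All our algorithms are deterministic and return a Hamiltonian cycle if there is one.

\begin{theorem}\label{t-int}
For every fixed $k$, \HC{} is polynomial-time solvable for graphs $G$ that have a set $K$ of at most $k$ vertices such that $G-K$ is an interval graph.
\end{theorem}

\begin{theorem}\label{t-main}
For every fixed $H$ and $k$, \HC{} is polynomial-time solvable for graphs $G$ that are given with a set $K$ of at most $k$ vertices and an $H$-representation of $G-K$.
\end{theorem}

\begin{theorem}\label{t-convex}
For all fixed $t,\Delta\in\mathbb{N}$, \HC{} is polynomial-time solvable for $(t,\Delta)$-tree convex graphs.
\end{theorem}

\noindent
Stars are $(1,\infty)$-trees and combs are $(\infty,3)$-trees. Hence Theorem~\ref{t-convex} and the hardness results of~\cite{CLL16} show that \HC{} obeys the dichotomy found in~\cite{BBMP24} for domination and related problems.

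\begin{corollary}\label{c-dich}
Let $1\leq t\leq\infty$ and $3\leq\Delta\leq\infty$. On $(t,\Delta)$-tree convex graphs, \HC{} is polynomial-time solvable if $t$ and $\Delta$ are both finite, and \NP-complete otherwise.
\end{corollary}

\head{Algorithmic Consequences.}
A {\it path cover} of a graph is a set of vertex-disjoint paths that together contain every vertex. The {\sc $k$-Fixed-Endpoint Path Cover} problem asks for a smallest path cover in which each of $k$ given vertices is an end-vertex. The case $k=0$ includes {\sc Hamiltonian Path} and the case $k=2$ includes 2HP, so the next result answers Damaschke's question.

\begin{corollary}\label{c-cover}
For every fixed $H$ and $k\geq 0$, {\sc $k$-Fixed-Endpoint Path Cover} is polynomial-time solvable for $H$-graphs given with a representation. This problem and \HC{} are also polynomial-time solvable, with no representation given, for chordal graphs of bounded leafage.
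\end{corollary}

\head{Outline.}
Sections~\ref{s-int}--\ref{s-convex} contain the proofs of Theorems~\ref{t-int}--\ref{t-convex}, in this order, and Section~\ref{s-final} lists open problems. In Section~\ref{s-int} we show that some Hamiltonian cycle obeys the earliest-deadline-first rule up to a bounded error. For this we use the 2-opt and double-bridge moves known from travelling salesman heuristics~\cite{LK73}. We then apply dynamic programming over subproblems of the kind used by Baptiste~\cite{Ba99} in scheduling; see also~\cite{IMN11}.

The new difficulty in Section~\ref{s-main} is that a Hamiltonian cycle may have to switch between the paths of the host an unbounded number of times. We cut the cycle into pieces with few switches, and we reduce each piece to Theorem~\ref{t-int} by bipartite matching. The reduction uses the greedy path cover of an interval graph~\cite{AP90}.

\head{Preliminaries.}
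Graphs are finite and simple, and the input graph $G$ has $n\geq3$ vertices. Intervals consist of integers, and $[N]=\{1,\ldots,N\}$. An edge {\it leaves} a vertex set $X$ if exactly one of its ends is in $X$.

A {\it point} is a pair $(i,t)\in[k]\times[N]$; it lies on {\it line} $i$ and has {\it time} $t$. A {\it $k$-model} of $G$ consists of a set $K$ of at most $k$ {\it special} vertices and a set $M(v)$ of points for each $v\notin K$. Two vertices outside $K$ are adjacent if and only if their sets intersect, while special vertices have arbitrary neighbourhoods. Each $v\notin K$ is of one of two kinds.
\begin{itemize}
\item If $v$ is {\it local}, then $M(v)$ is an interval $[\ell(v),r(v)]$ on one line, with $r(v)<N$.
\item If $v$ is {\it central}, then on each line, $M(v)$ is the disjoint union of at most one {\it prefix} $[1,r]$ with $r<N$ and at most one {\it suffix} $[\ell,N]$.
\end{itemize}
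The right end of a local interval, prefix or suffix is its {\it deadline}. We require that on each line the deadlines smaller than $N$ are distinct. The model is {\it one-sided} if no central vertex has a prefix. Throughout, $N$ is polynomial in the input size.

The requirements on deadlines, and the common length of the lines, are only a normalization. To meet them, replace every point by $n$ consecutive copies, and let each local interval or prefix of the $j$th vertex stop at the $j$th copy of its last point. Then extend all lines, together with their suffixes, to a common larger length. This preserves adjacency.

A {\it tour} is a directed Hamiltonian cycle of $G$ in which each arc $xy$ with $x,y\notin K$ is assigned a point of $M(x)\cap M(y)$. Such an arc is {\it timed}. It has two {\it slots}, an {\it out-slot} that belongs to $x$ and an {\it in-slot} that belongs to $y$. A slot $h$ inherits the point, line and time $t(h)$ of its arc. Its {\it interval} $[\ell(h),r(h)]$ is the local interval, prefix or suffix of its vertex that contains this point, and $r(h)$ is its deadline. Note that $G$ is Hamiltonian if and only if it has a tour.

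\section{The Proof of Theorem~\ref{t-int}}\label{s-int}

We begin with two lemmas, which we use again in Section~\ref{s-main}. Consider a tour in a $k$-model. A slot $g$ {\it waits at} a slot $h$ if they are on the same line and
\[
\ell(g)\leq t(h)<t(g)\qquad\text{and}\qquad r(g)<r(h).
\]
Thus $g$ was available at time $t(h)$ and more urgent than $h$, but it is used later. Let $h$ belong to $u$ and lie on the edge $ux$, and let $g$ belong to $v$ and lie on the edge $vy$. To {\it exchange} $g$ and $h$ is to replace these edges by $vx$, at the point of $h$, and $uy$, at the point of $g$. All four slots stay within their intervals. We allow three {\it moves}:
\begin{description}
\item[(M1)] increase the time of an arc within the intervals of both its slots;
\item[(M2)] exchange an in-slot and an out-slot, one of which waits at the other;
\item[(M3)] make two such exchanges between four distinct out-slots, or four distinct in-slots, where the two pairs alternate around the cycle.
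\end{description}
Each move yields a tour. Indeed, (M2) reverses a subpath, and (M3) turns a cycle with arcs $a_1b_1,\ldots,a_4b_4$, in this order, into the cycle
\[
a_1b_3\cdots a_4b_2\cdots a_3b_1\cdots a_2b_4\cdots a_1.
\]
Each move increases $\Phi=\sum_h t(h)r(h)$, where the sum is over all slots. Hence a Hamiltonian graph has a {\it stable} tour, that is, one that admits no move. The reverse of a stable tour is stable.

By (M1), the time of an arc in a stable tour is the smaller deadline of its two slots. As deadlines below $N$ are distinct, at most two arcs are assigned to any point of time less than $N$.

\begin{lemma}\label{l-wait}
Let $h$ be a slot of a stable tour in a $k$-model. Suppose that the model is one-sided, or that another arc on the line of $h$ has a slot $h'$ with $t(h')\leq t(h)$ and $r(h')\geq r(h)$. Then at most $k+5$ slots wait at $h$.
\end{lemma}

\begin{proof}
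By reversing the tour, we may assume that $h$ is an out-slot. By (M2), only out-slots wait at $h$. Call a slot on the line of $h$ {\it small} if its deadline is less than $r(h)$, and {\it large} otherwise.

For each slot $g$ that waits at $h$ we grow a directed subpath of the tour, starting from the arc of $g$. As long as the first out-slot of the path is small and belongs to a local vertex $v$ whose predecessor is not special, we prepend the arc entering~$v$. Every prepended arc has time at most $t(h)$. Indeed, by induction $\ell(v)\leq t(h)$, and the in-slot of $v$ does not wait at $h$. So only the last arc of the path has time greater than $t(h)$. It follows that the process stops, and that the paths of different waiting slots are arc-disjoint. Each path has one of three types:
\begin{description}
\item[(a)] its first out-slot is small and belongs to a local vertex with a special predecessor;
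\item[(b)] its first out-slot is large;
\item[(c)] its first out-slot is small and its interval is a prefix.
\end{description}
At most $k$ paths have type (a). For the other types we use the following claim.

\medskip\noindent
{\it Claim.} Let $f$ be a large slot with $t(f)\leq t(h)$. Let $P$ be a path of type (c), or a path of type (b) whose first arc has time at most $t(f)$. Then some out-slot of $P$ waits at $f$.

\medskip\noindent
To see this, take the first arc of $P$ with time greater than $t(f)$. If it is the first arc of $P$, then $P$ has type (c), so its out-slot is small and has left end $1$. Otherwise, its out-slot is small and belongs to a local vertex that is entered at time at most $t(f)$. In both cases this out-slot waits at $f$, which proves the claim.

Consider two paths of type (b). Their first arcs were prepended, so they have time at most $t(h)$. By the claim, the first out-slot of the path that starts later (either path, in case of a tie) can be exchanged with an out-slot of the other. If there were four such paths $P_1,\ldots,P_4$, in this cyclic order, then pairing $P_1$ with $P_3$ and $P_2$ with $P_4$ would give a move (M3). So there are at most three.

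Finally, suppose that there are three paths of type (c). Then the model is not one-sided, so $h'$ exists. By the claim and (M2), $h'$ is an out-slot. As $h$ and $h'$ are large, neither is on a path of type (c). Hence, after possibly swapping the names of $h$ and $h'$, two such paths $P,P'$ occur in the cyclic order $h,P,P',h'$. Pairing $h$ with $P'$ and $h'$ with $P$ gives a move (M3), a contradiction. So there are at most $k+3+2$ paths in total. \qed
\end{proof}

The second lemma is our dynamic program. Let ${\cal F}$ be a family of subsets of $V(G)$, and let ${\cal L}$ be a list of path covers of induced subgraphs of $G$. A {\it decomposition of width $c$ over $({\cal F},{\cal L})$} for a Hamiltonian cycle $C$ is a rooted tree, whose nodes are distinct non-empty members of ${\cal F}$, such that
\begin{itemize}
\item the root is $V(G)$, and every non-leaf node is the disjoint union of its children, of which there are at most four;
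\item at most $c$ edges of $C$ leave each node; and
\item for each leaf $X$, the subgraph $C[X]$ of $C$ induced by $X$ is in ${\cal L}$.
\end{itemize}

\begin{lemma}\label{l-dp}
For every fixed $c$, there is an algorithm, with running time polynomial in $n+|{\cal F}|+|{\cal L}|$, that finds a Hamiltonian cycle of $G$ whenever some Hamiltonian cycle has a decomposition of width $c$ over $({\cal F},{\cal L})$.
\end{lemma}

\begin{proof}
The {\it pattern} of a path cover records the set of end-vertices of each path. For each $X\in{\cal F}$ and each pattern with at most $c$ paths, we store at most one path cover of $G[X]$. The table has $|{\cal F}|n^{O(c)}$ entries, and we initialize it from~${\cal L}$. In one step, we take up to four stored covers of disjoint sets and add a set of edges of $G$ between their end-vertices. If the result is a Hamiltonian cycle, we return it. If it is a path cover that fills an empty entry, we store it. We try all possible steps until the table stops changing. This takes polynomial time.

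Let $C$ have a decomposition as stated. For a non-leaf node $X$, the graph $C[X]$ is obtained from the covers $C[Y]$ of its children $Y$ by adding edges between end-vertices. Whether this gives a path cover, and with which pattern, depends only on the added edges and the patterns of the covers $C[Y]$. The same holds for whether it gives a single cycle. By induction, for each non-root node $X$ we store a cover with the pattern of $C[X]$. At the root we obtain a Hamiltonian cycle. \qed
\end{proof}

\noindent
Together, the two lemmas give our first theorem.

\head{Theorem~\ref{t-int} (restated).}
{\it For every fixed $k$, \HC{} is polynomial-time solvable for graphs $G$ that have a set $K$ of at most $k$ vertices such that $G-K$ is an interval graph.}

\begin{proof}
We may assume $k\geq1$. We find $K$ by trying all sets of size at most $k$, and compute a $k$-model in which all other vertices are local and lie on one line. For $0\leq a<b\leq N$ and $0\leq\rho\leq N$, let
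\[
X(a,b,\rho)=\{v\notin K : a<\ell(v)\leq b,\ r(v)\leq\rho\}.
\]
Let ${\cal F}$ consist of these sets, all singletons and all supersets of $V(G)\setminus K$. Let ${\cal L}$ consist of the one-vertex paths. By Lemma~\ref{l-dp}, it suffices to show that a stable tour has a decomposition of width $4k+12$ over $({\cal F},{\cal L})$.

Call $(a,b,\rho)$ {\it good} if each of $a$ and $b$ is $0$, $N$ or the time of a slot with deadline greater than $\rho$, and no such slot has its time strictly between $a$ and $b$. We count the arcs leaving $X=X(a,b,\rho)$ for a good triple. At most $2k$ of them are not timed. Let any other such arc have time $t$ and ends $v\in X$ and $w\notin X$. Then $t\geq\ell(v)>a$.
\begin{itemize}
\item If $t>b$, then the slot of $v$ waits at the slot that defines $b$. By Lemma~\ref{l-wait} there are at most $k+5$ such arcs.
\item At most two arcs have $t=b$.
\item If $t<b$, then $r(w)\leq\rho$ and $\ell(w)<b$, so $\ell(w)\leq a$. The slot of $w$ waits at the slot that defines $a$. Again there are at most $k+5$ such arcs.
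\end{itemize}
Hence at most $4k+12$ arcs leave $X$.

Starting from $V(G)$, we split off the special vertices one at a time; at most $2k$ arcs leave each resulting set. We arrive at $X(0,N,N)$, and this triple is good. Now let $(a,b,\rho)$ be good with $\rho\geq1$. At most one vertex $u$ has deadline~$\rho$. The times of its slots cut $(a,b]$ into at most three intervals $(a',b']$, and each triple $(a',b',\rho-1)$ is good. The set $X(a,b,\rho)$ is the disjoint union of the sets $X(a',b',\rho-1)$ and possibly $\{u\}$. We recurse until $\rho=0$, when all sets are empty. Discarding empty sets and repetitions gives the decomposition. \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

We pass to one-sided models in Section~\ref{s-one} and choose an extremal tour in Section~\ref{s-opt}. In Section~\ref{s-few} we treat tours that rarely change lines. In Sections~\ref{s-chain} and~\ref{s-alg} we reduce the general case to that one.

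\subsection{Reducing to One-Sided Models}\label{s-one}

By adding edges and nodes, we may assume that $H$ is connected and has an edge. As in~\cite{BBMP24}, we cut the host into paths: each edge of $H$ gives one line, consisting of the nodes of the corresponding path, including its two ends. A vertex of $G-K$ is central if its subgraph contains a node of $H$, and local otherwise. A central subgraph meets each line in subpaths that each contain an end of the line; we regard a whole line as a suffix. After normalization we have a $k$-model of $G$, where now $k=\max\{|K|,|E(H)|\}$.

\begin{lemma}\label{l-one}
Fix $k$ and let $k'=k(k+12)$. From a $k$-model of $G$ we can compute, in polynomial time, a list of spanning subgraphs of $G$ with one-sided $k'$-models, such that if $G$ is Hamiltonian then so is one of these subgraphs.
\end{lemma}

\begin{proof}
We try every set $K'\supseteq K$ of size at most $k'$ and all $\tau_1,\ldots,\tau_k\in[N-1]$. We cut line $i$ into a left part $[1,\tau_i]$ and a right part $[\tau_i+1,N]$. For each vertex outside $K'$, we restrict every suffix to the right part, and every local interval or prefix to the part containing its left end. We keep the edges given by the restricted sets and all edges incident with $K'$. We view the parts as $2k$ separate lines and reverse the left parts, so that prefixes become suffixes. After normalization we have a one-sided $k'$-model of a spanning subgraph of $G$.

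Suppose that $G$ has a stable tour. On line $i$, sort by time the arcs that have a slot with deadline $N$. If there is a second such arc and its time is less than $N$, let $\tau_i$ be this time. Otherwise let $\tau_i=N-1$. To obtain $K'$, we add to $K$, for each $i$,
\begin{itemize}
\item the ends of the first such arc, if it exists;
\item the ends of the at most two arcs at the point $(i,\tau_i)$; and
\item each vertex with a slot $g$ on line $i$ such that $\ell(g)\leq\tau_i<t(g)$ and $r(g)<N$.
\end{itemize}
If $\tau_i$ is the time of the second arc, then Lemma~\ref{l-wait} bounds the number of slots in the last item by $k+5$, with the first arc providing $h'$. Otherwise there are no such slots. So $|K'|\leq k+k(k+11)=k'$. Every slot of a vertex outside $K'$ has its point in the restricted interval, and hence the cycle survives. \qed
\end{proof}

\subsection{Optimal Tours}\label{s-opt}

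For the rest of Section~\ref{s-main}, models are one-sided. So a central vertex that contains a point also contains all later points on that line.

Given a tour, a central vertex with two timed arcs is {\it plain} if these arcs are on the same line, and {\it split} otherwise. At most $2k$ central vertices are neither plain nor split. The {\it depth} $d(z)$ of a plain vertex $z$ is the smaller time of its two arcs.

A tour is {\it optimal} if it minimizes the number of split vertices, subject to this maximizes the sum of the depths, and subject to this maximizes $\Phi$. In a one-sided model, waiting slots belong to local vertices. So a move can only shift a slot of a central vertex to a later time on the same line. It follows that {\it optimal tours are stable}.

The {\it seat} of a plain or split vertex is its position in the tour, together with the pair $(p,q)$ of the points at which it is entered and left. Any central vertex that contains $p$ and $q$ {\it fits} the seat. Take two seats with pairs $(p,q)$ and $(p',q')$. If we reverse the subpath that lies strictly between the first and the second, then their pairs become $(p,p')$ and $(q,q')$, and every other seat keeps its two points. We call this a {\it reversal}.

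\begin{lemma}\label{l-opt}
Every optimal tour has the following properties.
\begin{enumerate}
\item[(i)] For each point $(i,y)$, at most two plain vertices on line $i$ have one arc of time at most $y$ and one arc of time greater than $y$.
\item[(ii)] If two split vertices are entered on the same line and left on the same line, then one of them is both entered and left at strictly smaller times than the other.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails then, up to reversing the tour, two plain vertices $z,z'$ are entered at times at most $y$ and left at times greater than $y$. Let their pairs be $(p,q)$ and $(p',q')$, with $p$ not later than $p'$. After a reversal both vertices still fit their seats, the depth of $z$ is unchanged, and that of $z'$ has increased. This contradicts optimality.

If (ii) fails, we can name the pairs so that $p$ is not later than $p'$ and $q'$ is not later than $q$. After a reversal both vertices still fit their seats and have become plain, again a contradiction. \qed
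\end{proof}

\subsection{Tours with Few Split Vertices}\label{s-few}

Let $L$ be a set of local vertices on one line. The {\it greedy cover} $Q_1,\ldots,Q_m$ of $L$ is built as follows~\cite{AP90}. Start a path at the unused vertex with the smallest deadline. While its last vertex has an unused neighbour in $L$, append the one with the smallest deadline. Then start the next path. Let $b_j$ be the deadline of the last vertex of $Q_j$. The next lemma is a version of the known optimality certificate for this cover (see~\cite{HC11}); we prove it in the form that we need.

\begin{lemma}\label{l-greedy}
Let $j\in[m]$. Every vertex $v$ of $Q_{j+1},\ldots,Q_m$ has $\ell(v)>b_j$. Moreover, there are disjoint sets $A,S\subseteq L$ such that all deadlines in $A$ are at most $b_j$, all neighbours in $L$ of vertices of $A$ are in $A\cup S$, and $G[A]$ has at least $|S|+j$ components.
\end{lemma}

\begin{proof}
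When a vertex $v$ is chosen, no unused vertex $x$ has $r(x)<\ell(v)$. This is clear if $v$ starts a path. Otherwise let $u$ precede $v$. By induction such an $x$ would satisfy $\ell(u)\leq r(x)<\ell(v)\leq r(u)$, so it would have been chosen instead of $v$. Hence every vertex $x$ that is chosen after $v$ and is not adjacent to $v$ has $\ell(x)>r(v)$. This implies the first statement.

Let $v_1v_2\cdots$ be one of the greedy paths. We show by induction on $s$ that $\{v_1,\ldots,v_s\}$ has a partition $(A_s,S_s)$ such that all deadlines in $A_s$ are at most $r(v_s)$ and $G[A_s]$ has at least $|S_s|+1$ components. If $v_s$ has the largest deadline so far, let $S_s=\varnothing$. Otherwise let $a<s$ be the largest index with $r(v_a)>r(v_s)$, and note that $a>1$. The vertices $v_{a+1},\ldots,v_s$ have smaller deadlines than $v_a$, so they are not adjacent to $v_{a-1}$. Their left ends therefore exceed $r(v_{a-1})$, and they have no neighbour in $A_{a-1}$. We take $A_s=A_{a-1}\cup\{v_{a+1},\ldots,v_s\}$ and $S_s=S_{a-1}\cup\{v_a\}$.

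We obtain $A$ and $S$ by uniting these partitions for the whole paths $Q_1,\ldots,Q_j$. The required properties follow from the first statement. \qed
\end{proof}

\begin{lemma}\label{l-few}
For all fixed $k$ and $s$, there is a polynomial-time algorithm that, given a one-sided $k$-model of $G$, finds a Hamiltonian cycle whenever there is a tour with at most $s$ split vertices.
\end{lemma}

\begin{proof}
Let $T$ be an optimal tour; it has at most $s$ split vertices. Let $Z$ be the set of central vertices that are not plain, so $|Z|\leq s+2k$. Let $D_i$ be the multiset of depths of the plain vertices on line $i$.

Suppose first that we know $Z$ and $D_1,\ldots,D_k$. By bipartite matching, we find a bijection from the central vertices outside $Z$ to the elements of $D_1,\ldots,D_k$, in which $v$ is matched to $d\in D_i$ only if $(i,d)\in M(v)$. The tour $T$ shows that one exists. We shrink $M(v)$ to $\{i\}\times[d,N]$ and delete the edges between $v$ and $K$. This defines a spanning subgraph $G^*$ of $G$. It is Hamiltonian, since we can replace each plain vertex of $T$ by the vertex matched to its depth. Moreover, $G^*-(K\cup Z)$ is an interval graph, so Theorem~\ref{t-int} finds a Hamiltonian cycle.

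We can try all sets $Z$. It therefore suffices to show that each $D_i$ can be computed from $O(k+s)$ integers between $0$ and $n+N$, as we can try all values of these as well. Fix a line $i$ with $D_i\neq\varnothing$. All points below are on this line.

A {\it segment} is a maximal subpath of $T$ that consists of local vertices on line~$i$. It is {\it regular} if its predecessor and successor on $T$ are plain. At most $2|K\cup Z|$ segments are irregular. For a regular segment $P$, let $\alpha(P)$ and $\beta(P)$ be the times at which it is entered and left. As $T$ is stable, these are the deadlines of its first and last vertex. In particular, two regular segments have none of these values in common.

\medskip\noindent
{\it Claim 1.} Let $P$ be a regular segment, and let $v$ be a vertex of a segment $Q$. If $\ell(v)\leq\beta(P)$, then the left ends of $v$ and all later vertices of $Q$, and the times of their out-slots, are at most $\beta(P)$. If $\ell(v)\leq\alpha(P)$, then the left ends of $v$ and all earlier vertices of $Q$, and the times of their in-slots, are at most $\alpha(P)$.

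\medskip\noindent
The successor of $P$ has an in-slot with time $\beta(P)$ and deadline $N$. By (M2) no out-slot waits at it. So the out-slot of $v$, if it exists, has time at most $\beta(P)$. Then the next vertex of $Q$ has left end at most $\beta(P)$, and we continue along $Q$. The second statement is symmetric. This proves Claim~1.

\medskip\noindent
Number the regular segments $P_1,\ldots,P_q$ so that the values $e_j=\max\{\alpha(P_j),\beta(P_j)\}$ increase. Let $e_0=0$ and $e_{q+1}=N$. The intervals $I_j=(e_{j-1},e_j]$ for $j\in[q+1]$ are the {\it windows}. The {\it data} of a segment are the left ends of its vertices and the times of their slots.

\medskip\noindent
{\it Claim 2.} The data of $P_j$ lie in $I_j$. The data of an irregular segment lie in at most two windows, which are consecutive.

\medskip\noindent
The data of $P_j$ are at most $e_j$. This follows from Claim~1 with $P=Q=P_j$, applied to the first vertex if $\alpha(P_j)\leq\beta(P_j)$ and to the last vertex otherwise.

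Suppose that a vertex of $P_j$ has left end at most $e_{j-1}$, and let $P=P_{j-1}$. By symmetry we may assume that $\alpha(P)\leq\beta(P)=e_{j-1}$. Claim~1 gives $\beta(P_j)<\beta(P)$. If $\alpha(P)\leq\beta(P_j)$, then Claim~1 for the first vertex of $P$ gives $\beta(P)\leq\beta(P_j)$, a contradiction. So $\beta(P_j)<\alpha(P)$, and Claim~1 for the last vertex of $P_j$ gives $\alpha(P_j)\leq\alpha(P)$. Now $e_j\leq e_{j-1}$, again a contradiction.

Finally, let the smallest left end in an irregular segment lie in $I_j$. If $j\geq q$, we are done. Otherwise this left end is less than both $\alpha(P_{j+1})$ and $\beta(P_{j+1})$, so by Claim~1 all data of the segment are at most $e_{j+1}$. This proves Claim~2.

\medskip\noindent
The arcs on line $i$ form either all of $T$ or at most $k+s$ maximal subpaths of $T$; we call these {\it runs}. We {\it mark} the window $I_{q+1}$, every window that contains data of an irregular segment, and every window that contains the smallest or largest time of a run. So $O(k+s)$ windows are marked. A {\it stretch} is the union of a maximal sequence of consecutive unmarked windows.

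\medskip\noindent
{\it Claim 3.} Let $J=(y,y']$ be a stretch, let $L$ be the set of local vertices with left end in $J$, and let $b_1,\ldots,b_m$ be given by the greedy cover $Q_1,\ldots,Q_m$ of $L$. Then the elements of $D_i$ in $J$ are exactly $b_1,\ldots,b_m$, each occurring once.

\medskip\noindent
By Claim~2, $L$ is the union of some number $p\geq1$ of regular segments. Since $y'<N$ and arcs between central vertices have time $N$, the arcs with time in $J$ are exactly those incident with $L$. They form maximal subpaths of $T$, which we call {\it strings}. A string alternates between plain vertices and regular segments, and begins and ends with a plain vertex.

A run that contains a string has an arc of time at most $y$ and an arc of time greater than $y'$. So, up to reversing $T$, it has a subpath whose first arc has time at most $y$, whose last arc has time $y''>y'$, and whose other arcs have times in $J$. The inner vertices of this subpath form a string or a single vertex. In the second case this vertex is not local, by Claim~2. Hence it is plain, and we count it as an extra string. In both cases we call this string the {\it crossing string}.

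In each string we {\it keep} one plain vertex of smallest depth, and call its other plain vertices {\it free}. There are $p$ free vertices $f_1,\ldots,f_p$, which we number so that $d(f_1)\leq\cdots\leq d(f_p)\leq y'$. We first show that
\begin{equation}\label{e-free}
m\leq p\qquad\text{and}\qquad d(f_j)\leq b_j\ \text{ for every } j\in[m].
\end{equation}
Take the sets $A$ and $S$ of Lemma~\ref{l-greedy} for $j$. A {\it blocker} is a vertex of $S$ or a plain vertex of depth at most $b_j$. Each neighbour on $T$ of a vertex of $A$ is in $A$ or is a blocker. So a string that contains $a\geq1$ components of $T[A]$ contains at least $a+1$ blockers, at most one of which is kept. As $T[A]$ has at least $|S|+j$ components, at least $j$ blockers are free vertices. This proves~\eqref{e-free}.

We now build a new tour. We replace each string by its kept vertex. By the choice of that vertex, it contains the points at which the string is entered and left. Directly after the kept vertex $z$ of the crossing string, we insert
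\[
Q_1,\ f_1,\ Q_2,\ f_2,\ \ldots,\ Q_m,\ f_m,\ f_{m+1},\ \ldots,\ f_p.
\]
The arc out of $f_p$ gets time $y''$. Each other new arc gets the smaller deadline of its two ends. This is a tour: we have $d(z)\leq y$, the vertex $f_j$ contains the time $b_j$ by~\eqref{e-free}, the path $Q_{j+1}$ lies after $b_j$ by Lemma~\ref{l-greedy}, and $d(f_p)<y''$.

The new tour has the same plain and split vertices as $T$. The new depth of a kept vertex lies outside $J$ and is at least its old depth. For $j<p$, the new depth of $f_j$ is $b_j$ if $j\leq m$, and $N$ otherwise. The new depth of $f_p$ is $y''$ if $m<p$, and $\min\{b_p,y''\}$ if $m=p$. So no depth decreases, and by optimality no depth changes. As $d(f_p)<y''$, it follows that $m=p$ and $d(f_j)=b_j\in J$ for all $j$. Every plain vertex with depth in $J$ is on a string, so Claim~3 holds.

\medskip\noindent
Each element of $D_i$ that is less than $N$ and in no stretch is the time of an arc entering or leaving a segment that is irregular or has a marked window. There are $O(k+s)$ such arcs. By Claim~3, we can compute $D_i$ from these elements, the ends of the $O(k+s)$ stretches and the multiplicity of $N$. \qed
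\end{proof}

\subsection{Decomposing an Optimal Tour}\label{s-chain}

For a vector $y\in\{0,\ldots,N\}^k$, let $X(y)$ be the set of vertices $v\notin K$ such that $M(v)$ contains a point $(i,t)$ with $t\leq y_i$. The next lemma shows that sets close to these separate the split vertices of an optimal tour.

\begin{lemma}\label{l-chain}
Let $T$ be an optimal tour in a one-sided $k$-model of $G$. There are sets $\varnothing=X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_m=V(G)$ such that
\begin{enumerate}
\item[(i)] each set $X_j\setminus X_{j-1}$ contains at most $k^4$ split vertices;
\item[(ii)] each $X_j$ with $j<m$ differs from some set $X(y)$ in at most $k^4+2k$ vertices; and
\item[(iii)] $O(k^4)$ arcs of $T$ leave each $X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the set of plain and split vertices. Two split vertices are in the same {\it class} if they are entered on the same line and left on the same line. There are fewer than $k^2$ classes, and by Lemma~\ref{l-opt}(ii) each is linearly ordered by time. If a split vertex $u$ has at least $k^2$ predecessors in its class, let $u^-$ be the vertex that is $k^2$ places before $u$.

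We define a digraph $D$ on $W$, in which loops and parallel arcs are allowed. It has a {\it black} arc $u\to v$ if $v$ fits the seat of $u$. It has a {\it red} arc $u\to v$ if $u^-$ exists and $M(v)$ contains at least one of the two points of the seat of $u^-$.

\medskip\noindent
{\it Claim.} No directed cycle of $D$ contains a red arc.

\medskip\noindent
Suppose otherwise, and take a shortest such cycle $R$. If $R$ had two red arcs $u\to v$ and $u'\to v'$ with $u$ before $u'$ in the same class, then $u'\to v$ would be a red arc and would give a shorter cycle. So the tails of the red arcs of $R$ are in different classes, and there are fewer than $k^2$ of them.

We take all vertices of $R$ out of their seats. For each black arc $u\to v$ of $R$, we put $v$ in the seat of $u$. Now, for each red arc $u\to v$ of $R$, the seat of $u$ is empty and $v$ has no seat. With this red arc we associate the original seats of the $k^2$ vertices that immediately precede $u$ in its class. All these seats are occupied.

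We select two associated seats for each red arc, as follows. We walk along $T$ until we have passed two seats associated with the same red arc. We select them, discard that red arc, and start counting afresh from there. A round passes at most one seat of each other remaining red arc. As there are fewer than $k^2$ rounds, we finish within one trip around $T$. The subpaths spanned by the selected pairs are disjoint.

Consider a red arc $u\to v$ with selected seats $\sigma$ and $\sigma'$, where $\sigma$ is earlier in the order of the class. We move the occupant of $\sigma'$ to the empty seat of $u$, which it fits. We then make the reversal on the subpath between $\sigma$ and $\sigma'$. Afterwards, one of these two seats has both entry points and the other has both exit points. The vertex $v$ contains a point of the seat of $u^-$, so it fits one of them. The occupant of $\sigma$ fits both, and we put it in the other.

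The reversals are on disjoint subpaths, so we can do this for all red arcs. We obtain a tour with fewer split vertices than $T$. This contradiction proves the claim.

\medskip\noindent
Call $U\subseteq W$ {\it closed} if no arc of $D$ goes from $U$ to $W\setminus U$. Adding the strong components of $D$ one at a time, in reverse topological order, gives a chain of closed sets from $\varnothing$ to $W$. A strong component contains at most $k^2$ vertices of each class. Otherwise there would be a red arc from the last of them to the first, contrary to the claim. So it contains at most $k^4$ split vertices.

Let $U$ be closed. Let $y_i$ be the largest time $t$ of a slot of a vertex of $W$ on line~$i$ such that all vertices of $W$ containing $(i,t)$ are in $U$. If there is no such time, let $y_i=0$. Then $W\cap X(y)\subseteq U$. Let $X_U$ consist of $U$ and the local vertices of $X(y)$. As $y$ grows with $U$, our chain of closed sets gives a chain of sets $X_U$, starting from $\varnothing$. We append $V(G)$ if necessary. Then (i) holds.

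If $u\in U$ is plain and on line $i$, then every vertex of $W$ containing $(i,d(u))$ fits its seat and so is in $U$. Hence $d(u)\leq y_i$. Call the last $k^2$ vertices of $U$ in each class (all of them, if there are fewer) {\it exceptional}. Let $u\in U$ be split and not exceptional, and let $u'$ be the last vertex of $U$ in its class. If $(i,t)$ is a point of the seat of $u$, then $u'$ has a red arc to every vertex of $W$ containing $(i,t)$. Hence $t\leq y_i$. So $X_U$ and $X(y)$ differ only in exceptional vertices and in central vertices outside $W$. This proves (ii).

By (ii), it suffices to prove (iii) for $X(y)$. At most $2k$ arcs are not timed. Consider a timed arc on line $i$ with exactly one end $v$ in $X(y)$. Its time exceeds~$y_i$. If $v$ is local, then its slot waits at the slot that defines $y_i$. By Lemma~\ref{l-wait} this accounts for at most $k(k+5)$ arcs. If $v$ is plain, then $v\in U$, so $d(v)\leq y_i$. By Lemma~\ref{l-opt}(i) this accounts for at most $2k$ arcs. Otherwise $v$ is exceptional or is a central vertex outside $W$, and there are at most $k^4+2k$ such vertices. \qed
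\end{proof}

\subsection{The Algorithm}\label{s-alg}

It remains to solve each piece with Lemma~\ref{l-few} and to assemble the pieces with Lemma~\ref{l-dp}.

\head{Theorem~\ref{t-main} (restated).}
{\it For every fixed $H$ and $k$, \HC{} is polynomial-time solvable for graphs $G$ that are given with a set $K$ of at most $k$ vertices and an $H$-representation of $G-K$.}

\begin{proof}
By Section~\ref{s-one} we may assume, after increasing the constant $k$, that we have a one-sided $k$-model of $G$. Let $c=O(k^4)$ be the bound in Lemma~\ref{l-chain}(iii). We first run the algorithm of Lemma~\ref{l-few} on $G$ with $s=k^4$, and stop if it succeeds.

Let ${\cal F}_0$ consist of $V(G)$ and all sets that differ from some $X(y)$ in at most $k^4+2k$ vertices. Let ${\cal F}$ consist of all sets $X\setminus X'$ with $X,X'\in{\cal F}_0$. This family has polynomial size and contains ${\cal F}_0$.

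We put all one-vertex paths in ${\cal L}$. Next, we consider each $Y\in{\cal F}$ and each list of between $1$ and $c$ pairs of distinct vertices of $Y$. We form an {\it auxiliary graph} from $G[Y]$ by adding, for each pair, a new special vertex adjacent to just these two vertices. This graph has a one-sided $(k+c)$-model, and we run the algorithm of Lemma~\ref{l-few} on it with $s=k^4$. If a Hamiltonian cycle is returned, we delete the new vertices and put the resulting path cover of $G[Y]$ in ${\cal L}$. Finally, we apply Lemma~\ref{l-dp} with width $2c$. All this takes polynomial time, and any cycle that we output is a Hamiltonian cycle of $G$.

Conversely, let $T$ be an optimal tour. Take $X_0,\ldots,X_m$ from Lemma~\ref{l-chain}, and let $Y_j=X_j\setminus X_{j-1}$. If $m=1$, then the first step succeeds. Otherwise we define Hamiltonian cycles $C_0=T,C_1,\ldots,C_m$ such that $C_j[Y_j]\in{\cal L}$, and $C_j$ differs from $C_{j-1}$ only in edges with both ends in $Y_j$.

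If $|Y_j|=1$, let $C_j=C_{j-1}$. Otherwise, note that $C_{j-1}$ and $T$ have the same edges incident with $Y_j$. At most $2c$ of these leave $Y_j$, so $C_{j-1}-Y_j$ consists of at most $c$ paths. Contracting each of these paths to a new special vertex gives a tour of an auxiliary graph, in which the timed arcs keep their points from $T$. This tour has at most $k^4$ split vertices. Hence a Hamiltonian cycle of that auxiliary graph was returned. We obtain $C_j$ from the returned cycle by expanding the contracted paths.

The cycle $C_m$ has the same edges between different sets $Y_j$ as $T$, and $C_m[Y_j]\in{\cal L}$ for every $j$. For $j\geq2$, let $X_{j-1}$ and $Y_j$ be the children of $X_j$. This is a decomposition of $C_m$ of width $2c$ over $({\cal F},{\cal L})$. So the algorithm finds a Hamiltonian cycle. \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-convex}}\label{s-convex}

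A support does not have to be part of the input, due to the following result.

\begin{lemma}[\cite{BBMP24}]\label{l-support}
For fixed $t,\Delta\in\mathbb{N}$, one can find in polynomial time a support that is a $(t,\Delta)$-tree for any given $(t,\Delta)$-tree convex graph.
\end{lemma}

\noindent
We combine it with the reduction that M\"uller~\cite{Mu96} used for convex graphs.

\head{Theorem~\ref{t-convex} (restated).}
{\it For all fixed $t,\Delta\in\mathbb{N}$, \HC{} is polynomial-time solvable for $(t,\Delta)$-tree convex graphs.}

\begin{proof}
Let $G=(A,B,E)$ be the input. We may assume that $|A|=|B|$ and that no vertex is isolated. The support from Lemma~\ref{l-support} is a subdivision of a tree $H$ with at most $t\Delta+1$ edges. Represent each $a\in A$ by $\{a\}$ and each $b\in B$ by its neighbourhood. The resulting $H$-graph $G^+$ is obtained from $G$ by adding edges inside $B$. As $A$ is independent in $G^+$ and $|A|=|B|$, every Hamiltonian cycle of $G^+$ alternates between $A$ and $B$. So $G$ and $G^+$ have the same Hamiltonian cycles, and we apply Theorem~\ref{t-main} to $G^+$. \qed
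\end{proof}

\noindent
Corollary~\ref{c-cover} follows from standard reductions as well.

\begin{proof}[of Corollary~\ref{c-cover}]
Obtain $G'$ from $G$ by attaching a pendant vertex $v'$ to each prescribed vertex $v$. A feasible cover of $G$ extends to a path cover of $G'$ of the same size. Conversely, take a path cover of $G'$ and delete the pendant vertices. Whenever $v'$ formed a path on its own, cut the path through $v$ at $v$ if necessary. This gives a feasible cover of $G$ that is no larger.

Now $G'$ has a path cover of size at most $p$ if and only if adding $p$ universal vertices makes it Hamiltonian. We take $H$ to be connected, represent the universal vertices by the whole subdivision, and apply Theorem~\ref{t-main} with $K$ the set of pendant vertices.

For a chordal graph, a representation in a tree with the fewest leaves can be computed in polynomial time~\cite{HS09}. If the leafage is bounded, then this tree is a subdivision of one of finitely many trees. \qed
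\end{proof}

\section{Final Remarks}\label{s-final}

We showed that \HC{} is polynomial-time solvable on $H$-graphs for every fixed $H$. The exponent in our running time is polynomial in the size of $H$ and in $k$, and we did not try to optimize it. Is the problem fixed-parameter tractable in the size of $H$, or in the vertex deletion distance to interval graphs? Both answers are positive for the proper versions of these classes~\cite{CFGKZ21,GKSSZ20}.

Theorem~\ref{t-main} takes a representation as input. Recognizing $H$-graphs is \NP-complete if $H$ contains the diamond as a minor~\cite{CTVZ21}, and we do not know whether the representation can be dispensed with for such $H$.

Our proof of Lemma~\ref{l-few} uses that the cycle visits every local vertex. It therefore does not settle {\sc Longest Path} or {\sc Longest Cycle} on $H$-graphs. Likewise, Corollary~\ref{c-cover} leaves open the case where the number of prescribed end-vertices is part of the input.

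Finally, our rerouting arguments need more than a bound on the mim-width, as they must by~\cite{BJ25}. It would be interesting to identify a width parameter that is bounded on $H$-graphs and for which \HC{} is still polynomial-time solvable at every fixed width.

\end{document}
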